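\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\Large\bf Exact linearized dynamics from the area Regge action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve linearized riemannian area Regge calculus on the 4d rectangular lattice. We first write the hessian of any $n$-simplex as a weighted difference of squares. It follows that a nonobtuse simplex has a hessian with exactly $n$ positive directions, and is determined among nonobtuse simplices by its hinge volumes. We then show that, after a local change of variables, the lattice action for the areas is exactly the length Regge action minus a decoupled, gapped sum of squares. Hence (i) the graviton propagator is the finite difference one at all momenta, and (ii) the extra area variables do not modify it at any order in the lattice spacing. On slightly tilted lattices, where all the areas are independent, we prove that the graviton is the only massless mode in the whole Brillouin zone.
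\end{abstract}

\section{Introduction}

Spinfoam models describe quantum geometry in terms of areas, and their amplitudes are governed at large spins by the Regge action \cite{Regge} written in area variables. A basic test of these models is whether they contain the free graviton \cite{Rovelli}. For length variables this test was passed long ago \cite{Rocek,Hamber}. For areas it is harder, because a triangulation has many more triangles than edges, and because the areas of a 4-simplex need not determine its shape \cite{BRW}.

Dittrich, Freidel and Speziale \cite{DFS} approached the problem through the hessian of a single simplex. They expressed it in terms of the inverse of the area--length jacobian, showed that it has one zero mode, and recovered from it the exact lattice propagator on a 3d rectangular lattice. They left the 4d area theory open. Early numerical work had indicated that this theory has as many light modes as the length theory \cite{ReggeWilliams}. Its constraints and degrees of freedom have since been described in \cite{DS,ADH}. The strongest results known to us are expansions in the lattice spacing, obtained with computer algebra. On the hypercubic lattice, Dittrich \cite{Dittrich} found the linearized Einstein--Hilbert action plus a correction with six derivatives. On a centrally subdivided lattice, Dittrich and Kogios \cite{DK} found a correction quadratic in the Weyl tensor. Such expansions describe a neighbourhood of zero momentum, and do not exclude further poles elsewhere in the Brillouin zone.

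Our first result is a formula for the hessian of an $n$-simplex which requires no matrix inversion and remains valid when the jacobian is singular. For nonobtuse simplices it gives the signature of the hessian, the kernel of the jacobian, and the uniqueness of the simplex with given hinge volumes.

Our second and main result is the exact solution of the linearized area theory on the 4d rectangular lattice with arbitrary spacings. An area fluctuation turns out to assign two lengths to each edge, one at each end. Their mean obeys length Regge calculus, while their difference decouples and has a definite, gapped action. This extends the lattice result of \cite{DFS} to four dimensions and area variables. It also replaces the expansion of \cite{Dittrich} by an identity, which shows that the correction found there can be removed by a change of variables.

Our third result concerns slightly tilted lattices, on which the jacobian is invertible. We determine the kernel and the signature of the lattice hessian at every momentum, and derive its continuum limit at fixed tilt.

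Section \ref{sec:hess} deals with a single simplex. Section \ref{sec:lat} gives the exact form of the lattice action, and section \ref{sec:gf} the propagator. Section \ref{sec:tilt} treats the tilted lattices, and section \ref{sec:concl} discusses the consequences. The proofs are in the three appendices, and none of them uses computer algebra.

\section{Hessian of the Regge action}\label{sec:hess}

In units $8\pi G_{\rm N}=1$ the Regge action is $S=\sum_h V_h\epsilon_h$. Here $V_h$ is the volume of the hinge $h$ and $\epsilon_h=2\pi-\sum_\sigma\theta^\sigma_h$ is its deficit angle. We take $n\ge3$ and label the vertices of an $n$-simplex $\sigma$ by $i=0,\dots,n$. As in \cite{DFS}, $V$ is the volume of $\sigma$, $V_i$ is the volume of the facet opposite to $i$, and $V_{ij}$, $\theta_{ij}$ are the volume and the interior dihedral angle of the hinge between the facets $i$ and $j$. By the Schl\"afli identity, the quadratic part of $S$ around a flat background is $\frac12Q$, with
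\begin{equation}\label{Qdef}
Q=\sum_\sigma Q^\sigma,\qquad Q^\sigma=-\sum_{i<j}\delta V_{ij}\,\delta\theta_{ij}.
\end{equation}
We write $J$ for the jacobian of the map from the edge lengths of $\sigma$ to its hinge volumes.

Let $\beta_i$ be the barycentric coordinates of $\sigma$, and define
\begin{equation}\label{normals}
N_i=\sqrt{n(n-1)V}\;\nabla\beta_i,\qquad u_i=|N_i|,\qquad G_{ij}=N_i\cdot N_j .
\end{equation}
Then $\sum_iN_i=0$. Using $|\nabla\beta_i|=V_i/(nV)$ and the law of sines $\sin\theta_{ij}=\frac n{n-1}VV_{ij}/(V_iV_j)$, we get for $i\ne j$
\begin{equation}\label{Vw}
V_{ij}=u_iu_j\sin\theta_{ij},\qquad w_{ij}\equiv-G_{ij}=u_iu_j\cos\theta_{ij}=V_{ij}\cot\theta_{ij}.
\end{equation}
Thus $G$ is the laplacian of a graph with weights $w_{ij}$, a description of simplices due to Fiedler \cite{Fiedler}. For a deformation of $\sigma$ put $y_i=\delta u_i/u_i$, so that $y_i-y_j=\delta\ln(V_i/V_j)$. We show in Appendix \ref{app:simplex} that
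\begin{equation}\label{normal}
\boxed{\;Q^\sigma=\sum_{i<j}V_{ij}\cot\theta_{ij}\,\Big[(y_i-y_j)^2-(\delta\theta_{ij})^2\Big].\;}
\end{equation}
For every simplex, this form depends on the deformation only through the $\delta V_{ij}$. It is therefore defined on the image of $J$, where its only zero mode is the rescaling $\delta V_{ij}\propto V_{ij}$. When $J$ is invertible, the last statement is that of \cite{DFS}.

To pass to hinge variables, put $\alpha_{ij}=\delta V_{ij}/V_{ij}$. From \eqref{Vw},
\begin{equation}\label{kappa}
\kappa_{ij}\equiv\alpha_{ij}-y_i-y_j=\cot\theta_{ij}\,\delta\theta_{ij}.
\end{equation}
So $\alpha_{ij}=y_i+y_j$ at every right dihedral angle, and
\begin{equation}\label{normal2}
Q^\sigma=\sum_{i<j,\ w_{ij}\ne0}\Big[w_{ij}(y_i-y_j)^2-\frac{V_{ij}^2}{w_{ij}}\,\kappa_{ij}^2\Big].
\end{equation}

Call $\sigma$ nonobtuse if all $\theta_{ij}\le\pi/2$. Let $\mathcal R$ be the graph on $\{0,\dots,n\}$ whose edges are the pairs with $\theta_{ij}=\pi/2$. Formula \eqref{normal} has three consequences for nonobtuse simplices, also proved in Appendix \ref{app:simplex}.

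\begin{itemize}
\item[(A)] \emph{The jacobian.} The kernel of $J$ consists of the deformations with $y=0$, with $\delta\theta$ supported on $\mathcal R$, and with $\sum_jV_{ij}\delta\theta_{ij}=0$ for all $i$. Hence $J$ is invertible if and only if each component of $\mathcal R$ is a tree or has a single cycle, of odd length.
\item[(B)] \emph{The signature.} On the image of $J$, the form $Q^\sigma$ has $n$ positive eigenvalues and one zero eigenvalue. All the others are negative.
\item[(C)] \emph{Uniqueness.} Two nonobtuse $n$-simplices with the same $V_{ij}$ are congruent. For $n\ge4$ the bound $\pi/2$ is sharp: for any larger bound on the angles, there are distinct labelled simplices which satisfy it and have the same $V_{ij}$.
\end{itemize}

Whether the hinge volumes determine a simplex is a question of W.~Smith. In general they do not, as shown by Tuckey for $n=4$ (see \cite{BRW}) and by Mohar and Rivin for all $n\ge4$ \cite{MR}. Numerical searches have found up to five euclidean 4-simplices with the same areas \cite{AB}. By (C), at most one of them is nonobtuse. The spectrum of $J$ at the regular simplex was computed in \cite{MR}, and the reduced determinant of the 4d hessian was expressed through $\det J$ in \cite{KS}.

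\section{4d lattice model}\label{sec:lat}

Consider the rectangular lattice generated by four orthogonal vectors $\hat a$ of lengths $l_a$, $a=1,\dots,4$, and put $\Omega=l_1l_2l_3l_4$. We use the standard triangulation \cite{Rocek}. A 4-simplex is a path of four steps $\hat a,\hat b,\hat c,\hat d$ in distinct directions, and we number its vertices $0,\dots,4$ along the path. An edge is a step along a nonempty set $S$ of directions, oriented from tail to head. A triangle is spanned by two consecutive edges with disjoint sets $S$ and $T$, its first and second \emph{leg}. The two legs are orthogonal. We attach the triangle to the vertex where they meet, and write $\alpha(S,T)=\delta A/A$ for its relative area fluctuation. There are 50 triangles per vertex. Every edge except the hyperdiagonal is a leg of some triangle, which gives 14 legs per vertex. Fluctuations are taken to be finitely supported or periodic.

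In coordinates $X^a$ adapted to a block, the barycentric coordinates of the simplex $(a,b,c,d)$ are $1-X^a/l_a$, $X^a/l_a-X^b/l_b$, \dots, $X^d/l_d$. Its only nonzero weights are therefore
\begin{equation}\label{weights}
(w_{01},w_{12},w_{23},w_{34})=(m_a,m_b,m_c,m_d),\qquad m_a=\frac{\Omega}{2l_a^2}.
\end{equation}
The graph $\mathcal R$ consists of the 5-cycle $0,2,4,1,3$ and the edge $04$. The equations $\alpha_{ij}=y_i+y_j$ on the 5-cycle determine $y$. The remaining right angle requires
\begin{equation}\label{hyper}
\kappa_{04}=\alpha(b,c)+\alpha(ab,cd)-\alpha(b,cd)-\alpha(ab,c)=0 .
\end{equation}
By (A) the jacobian has rank nine, so \eqref{hyper} describes its image. These are the hypercubical constraints of \cite{Dittrich}. As in that paper, the linearized area theory on this lattice is the form $Q$ on the fluctuations that satisfy \eqref{hyper} in every 4-simplex. We call such fluctuations \emph{admissible}. No matching of shapes between 4-simplices is imposed. Section \ref{sec:tilt} shows how this theory arises as the limit of unconstrained ones.

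The four triangles in \eqref{hyper} are attached to the same vertex, so the constraints can be solved vertex by vertex. The general solution (Appendix \ref{app:constraints}) is
\begin{equation}\label{pq}
\alpha(S,T)=p_S+q_T ,
\end{equation}
where every leg $e$ carries two arbitrary numbers $p_e$ and $q_e$. A length fluctuation is the special case $p_e=q_e=\delta l_e/l_e$. In general a leg is stretched by $p_e$ as seen from its head, and by $q_e$ as seen from its tail. We write
\begin{equation}
p_e=x_e+z_e,\qquad q_e=x_e-z_e .
\end{equation}
The only redundancy in \eqref{pq} is one number $\chi(v)$ per vertex,
\begin{equation}\label{red}
x_e\mapsto x_e+\chi({\rm head})-\chi({\rm tail}),\qquad z_e\mapsto z_e+\chi({\rm head})+\chi({\rm tail}).
\end{equation}
Along a given path, a subscript such as $bc$ will denote the edge made of those consecutive steps. We fix \eqref{red} by imposing
\begin{equation}\label{slice}
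z_1+z_2-z_{12}=0\quad\text{on every path with steps }\hat1,\hat2 .
\end{equation}
The left hand side shifts by $2\chi$ evaluated at the middle vertex, so this determines $\chi$ locally. We are left with 14 variables $x$ and 13 variables $z$ per vertex. The map between them and the admissible fluctuations is a bijection, of finite range in both directions.

Let $\gamma=(a,b,c)$ run over all paths of three steps in distinct directions. These are the tetrahedra that lie in the 3d faces of the lattice. Put $\Lambda=l_a^2+l_b^2+l_c^2$ and
\begin{align}
M_\gamma(x)&=x_a+x_{bc}-x_{ab}-x_c,\nonumber\\
Y_\gamma(x)&=x_{abc}+x_b-x_{ab}-x_{bc},\label{MYZ}\\
Z_\gamma(z)&=z_a+z_c-z_{ab}-z_{bc}.\nonumber
\end{align}
Summing \eqref{normal2} over the lattice (Appendix \ref{app:sum}) gives our main result,
\begin{equation}\label{main}
\boxed{\;Q[\alpha]=Q_{\rm L}[x]-\Omega\sum_\gamma\Big(\frac{Z_\gamma(z)^2}{l_b^2}+\frac{\Lambda\,Y_\gamma(z)^2}{l_a^2l_c^2}\Big),\;}
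\end{equation}
where
\begin{equation}\label{QL}
Q_{\rm L}[x]=\Omega\sum_\gamma\Big(\frac{M_\gamma(x)^2}{l_b^2}-\frac{\Lambda\,Y_\gamma(x)^2}{l_a^2l_c^2}\Big).
\end{equation}
Setting $z=0$ shows that $Q_{\rm L}$ is the hessian of length Regge calculus, with $x_e=\delta l_e/l_e$. There is no term coupling $x$ to $z$. Moreover the $z$ sector is gapped: there is a numerical constant $C$ such that \eqref{slice} implies
\begin{equation}\label{gap}
\sum_ez_e^2\le C\sum_\gamma\big(Z_\gamma(z)^2+Y_\gamma(z)^2\big)
\end{equation}
(Appendix \ref{app:gap}). In particular, an admissible fluctuation comes from lengths if and only if $Z_\gamma(z)=Y_\gamma(z)=0$ for all $\gamma$. Equation \eqref{main} thus says that \emph{the area action is the length action minus the squares of the area--length constraints}.

The first term of \eqref{main} reduces to a finite difference action in the way found in \cite{Rocek,Hamber,DFS}. Using the edges that start at $v$, define
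\begin{equation}\label{hdef}
h_{aa}(v)=2x_a,\qquad h_{ab}(v)=\frac{(l_a^2+l_b^2)\,x_{ab}-l_a^2x_a-l_b^2x_b}{l_al_b}\quad(a\ne b).
\end{equation}
For each 3d face define $r=\sum_\gamma l_b^2\,Y_\gamma(x)$, where the sum is over its six paths. The change of variables $x\leftrightarrow(h,r)$ is again of finite range in both directions. In Fourier space we place $h_{aa}(v)$ at $v$ and $h_{ab}(v)$ at $v+\frac12(\hat a+\hat b)$. With $\hat k_a=(2/l_a)\sin(k_al_a/2)$, the action per vertex is (Appendix \ref{app:FP})
\begin{equation}\label{QLh}
Q_{\rm L}=-\frac\Omega4\,F(h;\hat k)-\sum_{a<b<c}\frac{\Omega\,|r_{abc}|^2}{2\,l_a^2l_b^2l_c^2}.
\end{equation}
Here $F$ is the Fierz--Pauli form,
\begin{align}
F(h;k)&=k^2|h|^2-2|hk|^2+2\,{\rm Re}\big[(k\cdot hk)\,\overline{\tr h}\,\big]-k^2|\tr h|^2\nonumber\\
&=k^2\big(|h^\perp|^2-|\tr h^\perp|^2\big),\label{FP}
\end{align}
and $h^\perp$ is the projection of $h$ orthogonal to $k$ in both indices. Equations \eqref{main} and \eqref{QLh} hold at all momenta.

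\section{On the gauge fixing and the propagator}\label{sec:gf}

Displacing the vertices by $\xi(v)$ leaves all deficit angles zero, and so gives a null vector of $Q$. It has $z=r=0$. If we place $\xi_a(v)$ at $v-\frac12\hat a$, then \eqref{hdef} gives
\begin{equation}\label{gauge}
h_{ab}=i(\hat k_a\xi_b+\hat k_b\xi_a).
\end{equation}
Since $\hat k$ vanishes only at the origin of the Brillouin zone, \eqref{main}--\eqref{FP} show that these four are the only null vectors at $k\ne0$.

We choose the harmonic gauge, subtracting $\frac\Omega2|\mathcal C|^2$ from $Q$, with $\mathcal C=h\hat k-\frac12\hat k\tr h$. One has
\begin{equation}
F(h;\hat k)+2|\mathcal C|^2=\hat k^2\big(|h|^2-\tfrac12|\tr h|^2\big).
\end{equation}
We define the two-point function as minus the inverse of the gauge fixed $Q$. This corresponds to the euclidean weight $e^{S}$ with the usual rotation of the trace mode; for the weight $e^{iS}$ it is multiplied by $-i$. In four dimensions the map $h\mapsto h-\frac12\delta\tr h$ is its own inverse, so
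\begin{align}
\langle h_{ab}(v)\,h_{cd}(v')\rangle&=2\,(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}-\delta_{ab}\delta_{cd})\,D(v-v'),\label{prop}\\
D(v)&=\int_{\rm BZ}\frac{d^4k}{(2\pi)^4}\frac{e^{ik\cdot v}}{\hat k^2}.\nonumber
\end{align}
This is exactly the free lattice graviton propagator.

The fields $h$, $r$ and $z$ are mutually uncorrelated, and the correlator of $r$ is a contact term. By \eqref{gap} the symbol of the $z$ sector is invertible on the whole Brillouin zone. Its inverse is therefore analytic, and $\langle zz\rangle$ decays exponentially.

We can now return to the areas. Each $\alpha_t$ is a finite linear combination of nearby values of $h$, $r$ and $z$. A constant metric perturbation is a linear displacement of the vertices, so it has $r=z=0$. It gives $\alpha_t=\frac12\tr(P_th)$, where $P_t$ projects on the plane of the triangle $t$. Hence the $h$ dependent part of $\alpha_t$ is $\frac12\tr(P_th(v))$ plus finite differences of $h$. The lattice Green function satisfies $D(v)=1/(4\pi^2|v|^2)+O(|v|^{-4})$ \cite[Theorem 4.3.1]{LL}, so its finite differences are $O(|v|^{-3})$. For triangles $t$, $t'$ attached to $v$, $v'$ we obtain
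\begin{equation}\label{areaprop}
\frac{\langle\delta A_t\,\delta A_{t'}\rangle}{A_tA_{t'}}=\frac{\tr(P_tP_{t'})-2}{4\pi^2\,|v-v'|^2}+O(|v-v'|^{-3}).
\end{equation}

Let us compare this with the modified graviton action of \cite{Dittrich}. Put $\zeta=(r,z)$ and write our result as $Q=h^\dagger E_0h+\zeta^\dagger B_0\zeta$, where $E_0h$ is proportional to the lattice Einstein tensor. Suppose that the admissible fluctuations are split into the length fluctuations and some other complement. The metric variable of that splitting is $h'=h-L(k)\zeta$ for some matrix $L$. Integrating out $\zeta$ at fixed $h'$ gives the kinetic term
\begin{equation}\label{redef}
E_0-E_0L\,(B_0+L^\dagger E_0L)^{-1}L^\dagger E_0 .
\end{equation}
Any correction obtained in this way is quadratic in the Einstein tensor, and disappears in the variable $h$. For $L=O(k)$ the mixed block $E_0L$ is of order $k^3$ and the correction is of order $k^6$. These are the orders reported in \cite{Dittrich}. We have not computed the matrix $L$ for the basis used there, since \eqref{redef} holds for any choice.

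\section{Tilted lattices}\label{sec:tilt}

On the rectangular lattice, \eqref{hyper} removes 23 of the 50 areas per vertex. To free them we keep the triangulation and the coordinates, and change the flat background metric to the metric $g$ defined by
\begin{equation}\label{tilt}
\sqrt{\det g}\;g^{ab}=\delta^{ab}+\frac{2\nu}{\Omega}\,l_al_b .
\end{equation}
For equal spacings these are, up to scale, the tilted lattices of \cite{Dittrich}. The weights \eqref{weights} are unchanged, and there is one new weight $w_{04}=\nu$.

For $\nu\ne0$ the graph $\mathcal R$ is a 5-cycle, and $J$ is invertible for either sign of $\nu$ (Appendix \ref{app:tilt}). All 50 areas are then independent. The nonzero weights also form a 5-cycle. If $w'$ and $w''$ are the neighbours of $w_{ij}$ on it, then
\begin{equation}\label{coef}
\frac{V_{ij}^2}{w_{ij}}=\frac{G_{ii}G_{jj}-G_{ij}^2}{w_{ij}}=w'+w''+\frac{w'w''}{w_{ij}} .
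\end{equation}
The expressions of $y_i$ and $\kappa_{ij}$ in terms of $\alpha$ do not depend on $\nu$. So \eqref{normal2} gives the exact dependence of the hessian on the tilt,
\begin{equation}\label{Qnu}
Q_\nu=-\frac1\nu K+Q'+\nu\,Q'',\qquad K=\sum_\sigma m_am_d\,\kappa_{04}^2 .
\end{equation}
The forms $Q'$ and $Q''$ are local and independent of $\nu$. The kernel of $K$ is the space of admissible fluctuations, and on it $Q'$ equals \eqref{main}.

In Appendix \ref{app:tilt} we prove that there are constants $\nu_0,C'>0$, depending only on the $l_a$, such that the following holds for $0<|\nu|<\nu_0$.
\begin{itemize}
\item[(D)] \emph{No other massless modes.} At every $k\ne0$ in the Brillouin zone, the kernel of the $50\times50$ matrix $Q_\nu(k)$ consists of the four vertex displacements. There are 1 positive and 45 negative eigenvalues if $\nu>0$, and 24 positive and 22 negative ones if $\nu<0$. At $k=0$ the kernel consists of the ten constant metric perturbations.
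\item[(E)] \emph{Continuum limit.} The 40 variables other than $h$ can be integrated out at every $k$. The resulting kinetic term $E_\nu(k)$ satisfies $\|E_\nu(k)-E_0(k)\|\le C'|\nu|\,\hat k^2$ on the whole zone. Near $k=0$ there is an invertible analytic change of variables $h=Tf$, with $f$ the amplitude of a metric plane wave, for which
\begin{equation}\label{cont}
h^\dagger E_\nu(k)\,h=-\tfrac14\,\Omega\sqrt{\det g}\;F_g(f;k)+O(k^4).
\end{equation}
Here $F_g$ is \eqref{FP} with the indices contracted by $g$.
\end{itemize}
The bound in (E) shows that the limits of zero tilt and of long wavelength commute.

\section{Conclusions and perspectives}\label{sec:concl}

We have written the hessian of a simplex in the form \eqref{normal}, and used it to solve linearized area Regge calculus on the rectangular lattice. The action \eqref{main} splits exactly into the length Regge action and a gapped remainder, and the area correlator \eqref{areaprop} has the distance dependence and the tensor structure of the free graviton. The constraints whose absence stopped the analysis of \cite{DFS} need not be imposed, since the action already contains their squares. A small tilt frees all the areas and creates no new massless mode.

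One consequence concerns spinfoam models that impose the area--length constraints weakly, by an additional quadratic term. On admissible fluctuations, any quadratic form that has the length fluctuations in its kernel depends only on $z$. It therefore leaves \eqref{prop} unchanged, provided that the $z$ sector remains invertible. By \eqref{gap} this is the case whenever the added term is imaginary.

Our results are riemannian and concern the quadratic order only. We do not claim exact decoupling at $\nu\ne0$ or on other triangulations, so there is no conflict with the Weyl squared term of \cite{DK}. We have not estimated $\nu_0$. All the lattices \eqref{tilt} with $\nu>0$ are nonobtuse, and it is natural to ask whether (D) holds for all of them. We leave this question open.

\appendix

\section{The hessian of a simplex}\label{app:simplex}

In affine coordinates, $G$ is a fixed multiple of $\sqrt{\det g}\,g^{-1}$ evaluated on the $d\beta_i$. For $n\ne2$ the map $g\mapsto\sqrt{\det g}\,g^{-1}$ is a diffeomorphism of the cone of positive definite matrices. So labelled simplices are parametrized, up to isometry, by the positive semidefinite matrices $G$ whose kernel is spanned by $(1,\dots,1)$. A deformation is any symmetric $\delta G$ with vanishing row sums. By \eqref{Vw},
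\[
\delta G_{ii}=2y_iG_{ii},\qquad \delta G_{ij}=-w_{ij}(y_i+y_j)+V_{ij}\delta\theta_{ij},
\]
and $G_{ii}=\sum_{j\ne i}w_{ij}$. Hence the deformations are exactly the pairs $(y,\delta\theta)$ with
\begin{equation}\label{closure}
\sum_{j\ne i}\big[w_{ij}(y_i-y_j)+V_{ij}\,\delta\theta_{ij}\big]=0\qquad\text{for all }i.
\end{equation}

\paragraph{Derivation of \eqref{normal}.} Take a second deformation $(y',\delta'\theta)$. Multiplying \eqref{closure} by $y_i'$ and summing over $i$ gives
\[
\sum_{i<j}\big[w_{ij}(y_i-y_j)(y'_i-y'_j)+V_{ij}(y_i'+y_j')\,\delta\theta_{ij}\big]=0 .
\]
By \eqref{kappa}, $V_{ij}(y_i'+y_j')=\delta'V_{ij}-w_{ij}\delta'\theta_{ij}$. Therefore
\begin{equation}\label{bilinear}
-\sum_{i<j}\delta'V_{ij}\,\delta\theta_{ij}=\sum_{i<j}w_{ij}\big[(y_i-y_j)(y_i'-y_j')-\delta\theta_{ij}\,\delta'\theta_{ij}\big],
\end{equation}
which is the polarization of \eqref{normal}. The right hand side is symmetric, so the form depends only on $\delta V$ and $\delta'V$.

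Equation \eqref{closure} reads $(Gy)_i=-\sum_jV_{ij}\delta\theta_{ij}$. It can be solved for $y$ if and only if $\sum V_{ij}\delta\theta_{ij}=0$, so the $\delta\theta$ fill this hyperplane. Hence $\delta'$ is a null vector of \eqref{bilinear} if and only if $\delta'V_{ij}\propto V_{ij}$.

\paragraph{Positive directions.} From now on let all $w_{ij}\ge0$. For any numbers $t_i$ one has $\sum_{i<j}w_{ij}(t_i-t_j)^2=|\sum_it_iN_i|^2$. So
\begin{equation}\label{bform}
Q^\sigma=|\mathbf b|^2-\sum_{i<j}w_{ij}(\delta\theta_{ij})^2,\qquad\mathbf b\equiv\sum_iy_iN_i .
\end{equation}
We claim that \emph{every vector $\mathbf b\ne0$ comes from a deformation $\delta^*$ with $Q^\sigma>0$.}

Choose $y$ with $\sum y_iN_i=\mathbf b$, and put $\mathbf e=\mathbf b/|\mathbf b|$. Since $n\ge3$, there is a unit vector $\mathbf f\perp\mathbf e$ such that the plane of $\mathbf e,\mathbf f$ is none of the planes spanned by two of the $N_i$. Choose $t$ with $\sum t_iN_i=|\mathbf b|\,\mathbf f$, and set
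\[
\delta^*N_i=y_iN_i+t_i\big[(\mathbf e\cdot N_i)\,\mathbf f-(\mathbf f\cdot N_i)\,\mathbf e\big].
\]
Then $\sum_i\delta^*N_i=\mathbf b-\mathbf b=0$, so this is a deformation. The bracket is an infinitesimal rotation of $N_i$, so $\delta^*u_i=y_iu_i$. With $n_i=N_i/u_i$,
\[
\sin\theta_{ij}\;\delta^*\theta_{ij}=\delta^*(n_i\cdot n_j)=(t_i-t_j)\,(\mathbf e\wedge\mathbf f)\cdot(n_i\wedge n_j).
\]
The last scalar product has modulus less than $\sin\theta_{ij}$, because the two planes differ. Since $\sum w_{ij}(t_i-t_j)^2=|\mathbf b|^2>0$, it follows that $\sum w_{ij}(\delta^*\theta_{ij})^2<|\mathbf b|^2$. This proves the claim.

\paragraph{Proof of (A).} Let $\mathcal W$ be the space of deformations with $\mathbf b=0$, that is, with constant $y$. By the claim it has codimension $n$, and by \eqref{bform} $Q^\sigma\le0$ on it.

Suppose that a null vector $\delta$ had $\mathbf b\ne0$. Then $\delta^*-\delta\in\mathcal W$ and $Q^\sigma(\delta^*-\delta)=Q^\sigma(\delta^*)>0$, a contradiction. So the null space $\mathcal N$ lies in $\mathcal W$. By \eqref{bform} and \eqref{bilinear}, $\mathcal N$ consists exactly of the deformations with constant $y$ and with $\delta\theta$ supported on $\mathcal R$.

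The kernel of $J$ is contained in $\mathcal N$, and on $\mathcal N$ one has $\alpha_{ij}=2y$. Together with \eqref{closure}, this gives the description of $\ker J$ in (A). In the variables $V_{ij}\delta\theta_{ij}$ it is the kernel of the unsigned incidence matrix of $\mathcal R$. On a component with $m$ vertices this matrix has rank $m-1$ if the component is bipartite, and rank $m$ otherwise. The criterion for invertibility follows.

\paragraph{Proof of (B).} The form is negative definite on $\mathcal W/\mathcal N$, so this space has an $n$-dimensional $Q^\sigma$-orthogonal complement. A nonzero $\delta$ in the complement has $\mathbf b\ne0$. With the corresponding $\delta^*$ we have $\delta^*-\delta\in\mathcal W$, and
\[
Q^\sigma(\delta)=Q^\sigma(\delta^*)-Q^\sigma(\delta^*-\delta)>0 .
\]

\paragraph{Proof of (C).} The map $\Phi(G)_{ij}=G_{ii}G_{jj}-G_{ij}^2=V_{ij}^2$ is quadratic, so
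\begin{equation}\label{mid}
\Phi(G)-\Phi(G')=d\Phi_{\bar G}(G-G'),\qquad\bar G=\tfrac12(G+G').
\end{equation}
Let $G$ and $G'$ be nonobtuse simplices with equal hinge volumes. Then $\bar G$ is a nonobtuse simplex, and $G-G'$ lies in the kernel of its jacobian. By (A), $G-G'$ is supported on the off-diagonal pairs with $\bar G_{ij}=0$. On these pairs $G_{ij}=G'_{ij}=0$, since both are nonpositive. Hence $G=G'$.

For sharpness, let $\bar G$ be spanned by a path of $n$ orthogonal steps. It has $n(n-1)/2$ right dihedral angles, which exceeds $n+1$ when $n\ge4$. So there is a $\delta G\ne0$ in the kernel of its jacobian. By \eqref{mid}, the simplices $\bar G\pm\varepsilon\,\delta G$ have the same hinge volumes, and their angles tend to those of $\bar G$ as $\varepsilon\to0$.

\section{4d lattice model}

\subsection{Solution of the constraints}\label{app:constraints}

Clearly \eqref{pq} solves \eqref{hyper}. Conversely, fix a vertex. It is the middle vertex of one 4-simplex for each ordering $(a,b,c,d)$. Antisymmetrizing \eqref{hyper} in $a,b$ and in $c,d$ gives
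\[
\alpha(a,c)+\alpha(b,d)=\alpha(a,d)+\alpha(b,c).
\]
The twelve pairs $(b,c)$ with $b\ne c$ are the edges of a bipartite graph on $4+4$ nodes, which is the graph of a cube. The six relations above say that the alternating sum of $\alpha$ around each face of the cube vanishes. Hence $\alpha(b,c)=p_b+q_c$, uniquely up to adding a constant to $p$ and subtracting it from $q$. Now \eqref{hyper} reads
\[
\alpha(ab,cd)=[\alpha(ab,c)-q_c]+[\alpha(b,cd)-p_b].
\]
So the first bracket is unchanged under $c\leftrightarrow d$, and the second under $a\leftrightarrow b$. Call them $p_{ab}$ and $q_{cd}$. Finally put $p_{abc}=\alpha(abc,d)-q_d$ and $q_{bcd}=\alpha(a,bcd)-p_a$.

Each $p_e$ occurs only at the head of $e$, and each $q_e$ only at its tail. Different vertices are therefore independent, which proves \eqref{pq} and \eqref{red}.

\subsection{Summing the hessians}\label{app:sum}

In the simplex $(a,b,c,d)$, $\alpha_{ij}$ belongs to the triangle that omits the vertices $i$ and $j$. By \eqref{pq},
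\begin{align*}
\alpha_{01}&=p_c+q_d,&\alpha_{02}&=p_{bc}+q_d,&\alpha_{12}&=p_{abc}+q_d,&\alpha_{03}&=p_b+q_{cd},\\
\alpha_{13}&=p_{ab}+q_{cd},&\alpha_{14}&=p_{ab}+q_c,&\alpha_{24}&=p_a+q_{bc}.
\end{align*}
For the path $\gamma=(a,b,c)$ define
\begin{align*}
M^+&=p_a+q_{bc}-p_{ab}-q_c=M_\gamma(x)+Z_\gamma(z),\\
M^-&=q_a+p_{bc}-q_{ab}-p_c=M_\gamma(x)-Z_\gamma(z).
\end{align*}
Using $\alpha_{ij}=y_i+y_j$ on $\mathcal R$, we find
\begin{align*}
y_0-y_1&=\alpha_{03}-\alpha_{13}=p_b-p_{ab},\\
y_1-y_2&=\alpha_{14}-\alpha_{24}=-M^+,\\
\kappa_{01}&=\alpha_{01}-\alpha_{02}-(y_1-y_2)=M^+-(p_{bc}-p_c),\\
\kappa_{12}&=\alpha_{12}-\alpha_{02}+(y_0-y_1)=Y_\gamma(p).
\end{align*}
By \eqref{coef} with $\nu=0$, the coefficients are $V_{01}^2/w_{01}=m_b$ and
\[
\frac{V_{12}^2}{w_{12}}=m_a+m_c+\frac{m_am_c}{m_b}=\frac{\Omega\Lambda}{2l_a^2l_c^2}\equiv\mu .
\]
For a path of two steps put $\phi(a,b)=m_a(p_{ab}-p_b)^2$. The terms $01$ and $12$ of \eqref{normal2} then add up to
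\begin{equation}\label{first}
\phi(a,b)-\phi(b,c)+2m_bM^+(p_{bc}-p_c)-\mu\,Y_\gamma(p)^2 .
\end{equation}
This depends only on the first three steps of the simplex.

The terms $34$ and $23$ are obtained by reversing the path and exchanging $p$ with $q$, which changes the sign of $M^+$. They depend only on the last three steps. If we now call those steps $(a,b,c)$, and put $\psi(a,b)=m_b(q_{ab}-q_a)^2$, the two terms give
\begin{equation}\label{last}
\psi(b,c)-\psi(a,b)-2m_bM^+(q_{ab}-q_a)-\mu\,Y_\gamma(q)^2 .
\end{equation}

Every path $\gamma$ is the beginning of exactly one 4-simplex and the end of exactly one. So $Q$ is the sum over $\gamma$ of \eqref{first} and \eqref{last}. Every path of two steps is the beginning of two paths $\gamma$ and the end of two, so the terms $\phi$ and $\psi$ cancel in the sum. What remains is
\[
Q=\sum_\gamma\Big[2m_b\,M^+M^--\mu\big(Y_\gamma(p)^2+Y_\gamma(q)^2\big)\Big].
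\]
Finally, $M^+M^-=M_\gamma(x)^2-Z_\gamma(z)^2$ and $Y_\gamma(p)^2+Y_\gamma(q)^2=2Y_\gamma(x)^2+2Y_\gamma(z)^2$. This proves \eqref{main} and \eqref{QL}.

\subsection{The gap}\label{app:gap}

Here we label edges by their endpoints. For a tetrahedron $\gamma$ with vertices $0,1,2,3$,
\[
Z_\gamma=z_{01}+z_{23}-z_{02}-z_{13},\qquad Y_\gamma=z_{03}+z_{12}-z_{02}-z_{13}.
\]
To the corner $i$ of a triangle $ijk$ lying in a coordinate hyperplane, assign the number $c_i^{jk}=\frac12(z_{ij}+z_{ik}-z_{jk})$. Two corners at the same vertex of $\gamma$ differ by
\[
c_i^{jk}-c_i^{jl}=\tfrac12(z_{ik}+z_{jl}-z_{il}-z_{jk}),
\]
which is one of $\pm\frac12Z_\gamma$, $\pm\frac12Y_\gamma$, $\pm\frac12(Z_\gamma-Y_\gamma)$.

Any two such corners at a lattice vertex $v$ are joined by a chain of tetrahedra $\gamma$ containing $v$. Indeed, the link of $v$ in each coordinate hyperplane is a triangulated sphere, and any two of these hyperplanes share a triangle at $v$. Condition \eqref{slice} says that one corner at each vertex vanishes. So every corner, and hence every $z_{ij}=c_i^{jk}+c_j^{ik}$, is a fixed finite linear combination of nearby $Z_\gamma$ and $Y_\gamma$. Every leg lies in a coordinate hyperplane, so \eqref{gap} follows from the Cauchy--Schwarz inequality.

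\subsection{Reduction of the length action}\label{app:FP}

Put $\lambda_a=l_a^2$, and consider a 3d face with directions $1,2,3$. Its contribution to \eqref{QL} is $\Omega\,(\mathcal F-\frac12r^2)/(\lambda_1\lambda_2\lambda_3)$, where
\[
\mathcal F=\sum_\gamma\big(\lambda_a\lambda_cM_\gamma^2-\Lambda\lambda_bY_\gamma^2\big)+\tfrac12r^2 .
\]
Since $\sum_\gamma\lambda_b=2\Lambda$, the quantity $\mathcal F$ does not depend on $x_{123}$, and is a function of $h$ alone. So $Q_{\rm L}$ is the $r^2$ term of \eqref{QLh} plus a form in $h$. Vertex displacements are null vectors of $Q_{\rm L}$. They therefore have $r=0$, and \eqref{gauge} is a null vector of the form in $h$, as it is of $F(h;\hat k)$.

When all $\hat k_a\ne0$, any $h$ can be made off-diagonal by adding \eqref{gauge}. By continuity in $k$, it suffices to prove \eqref{QLh} for off-diagonal $h$, that is, for $x_a=0$.

Let $s_c^-$ and $s_c^+$ be the values of $(\lambda_a+\lambda_b)x_{ab}=l_al_bh_{ab}$ on the lower and the upper square normal to $c$. With $x_a=x_{123}=0$ we have $M_\gamma=x_{bc}-x_{ab}$, $Y_\gamma=-x_{ab}-x_{bc}$ and $r=-\sum_c(s_c^-+s_c^+)$. Using $\lambda_a\lambda_c+\Lambda\lambda_b=(\lambda_a+\lambda_b)(\lambda_b+\lambda_c)$,
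\begin{align*}
\mathcal F&=-\sum_c\big[(s_c^-)^2+(s_c^+)^2\big]-2\sum_{a\ne c}s_c^-s_a^++\frac12\Big(\sum_c(s_c^-+s_c^+)\Big)^2\\
&=-\sum_c(s_c^+-s_c^-)^2+\frac12\Big(\sum_c(s_c^+-s_c^-)\Big)^2 .
\end{align*}
For a plane wave, $s_c^+-s_c^-=i\,l_1l_2l_3\,\hat k_ch_{ab}$, up to the phase at the centre of the face. Summing over the four types of 3d face gives
\[
\Omega\Big[-\frac12\sum_{a<b}\ \sum_{c\ne a,b}\hat k_c^2|h_{ab}|^2+\sum_a\ \sum_{b<c,\ b,c\ne a}\hat k_b\hat k_c\,{\rm Re}\,(h_{ab}\bar h_{ac})\Big].
\]
This equals $-\frac\Omega4(\hat k^2|h|^2-2|h\hat k|^2)$, which is $-\frac\Omega4F(h;\hat k)$ for off-diagonal $h$.

\section{Tilted lattices}\label{app:tilt}

\paragraph{The jacobian.} Let $\nu\ne0$, and suppose that a deformation of a 4-simplex has $\alpha=0$. Then $y_i+y_j=0$ on the odd cycle $\mathcal R$, so $y=0$. By \eqref{kappa}, $\delta\theta$ vanishes off $\mathcal R$. By \eqref{closure}, the $V_{ij}\delta\theta_{ij}$ take opposite values on adjacent edges of $\mathcal R$, so they vanish too. Hence $J$ is invertible.

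\paragraph{Integrating out the gapped modes.} Complete the variables $(h,\zeta)$ by 23 coordinates $\eta$ on a fixed complement of $\ker K$ at each vertex. By \eqref{Qnu}, the block of $Q_\nu(k)$ in the variables $(\zeta,\eta)$ is
\[
B=\begin{pmatrix}B_0+O(\nu)&O(1)\\O(1)&-K/\nu+O(1)\end{pmatrix},
\]
uniformly in $k$. Here $K$ is constant and positive definite. The $17\times17$ block $B_0$ is uniformly negative definite, by \eqref{gap} and \eqref{QLh}. Rescaling $\eta$ by $|\nu|^{1/2}$ shows that, for small $\nu$, $B$ has 17 negative eigenvalues and 23 further ones with the sign of $-\nu$.

Multiplying the second block row of $B$ by $\nu$ gives a matrix which is polynomial in $\nu$, and is block triangular and invertible at $\nu=0$. So $B^{-1}$ extends analytically to $\nu=0$, with value ${\rm diag}(B_0^{-1},0)$. Let $\mathcal A$ be the block of $Q_\nu$ coupling $h$ to $(\zeta,\eta)$. Neither $\mathcal A$ nor $(Q_\nu)_{hh}$ involves $K$. Therefore
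\[
E_\nu=(Q_\nu)_{hh}-\mathcal AB^{-1}\mathcal A^\dagger
\]
is jointly analytic in $(\nu,k)$, for small $\nu$ and all $k$. At $\nu=0$ it equals $E_0$, because $h$ and $\zeta$ decouple there.

\paragraph{Plane waves.} For a constant symmetric tensor $f$, consider the length fluctuation $\delta l_e^2=f(e,e)\,e^{ik\cdot X_e}$, where $X_e$ is the midpoint of $e$. Let $Uf$ be the corresponding area fluctuation, and $Tf$ its $h$ component. The matrix $T$ is analytic in $(\nu,k)$ and equals the identity at $\nu=k=0$, so it is invertible nearby.

To first order in $k$, the tensor field $fe^{ik\cdot X}$ is affine. It is then the symmetrized gradient of a quadratic vector field, for which the midpoint rule is exact. To this order the wave is a vertex displacement, and so $\delta\epsilon_t=O(k^2)$. The components of $Q_\nu Uf$ are $A_t\delta\epsilon_t$, hence also $O(k^2)$. Denoting their $(\zeta,\eta)$ part by $j$, we have
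\begin{align}
E_\nu Tf&=(Q_\nu Uf)_h-\mathcal AB^{-1}j=O(k^2),\label{schur1}\\
(Tf)^\dagger E_\nu Tf&=(Uf)^\dagger Q_\nu Uf-j^\dagger B^{-1}j=\sum_t\overline{\delta A_t}\,\delta\epsilon_t+O(k^4).\label{schur2}
\end{align}
The last sum is over the triangles attached to one vertex.

\paragraph{Proof of (D) and of the bound in (E).} The analytic matrix $E_\nu-E_0$ vanishes at $\nu=0$. By \eqref{schur1} it also vanishes to second order at $k=0$. Its norm is therefore at most $C'|\nu|\hat k^2$ on the whole zone.

By \eqref{FP}, $E_0$ has the eigenvalue $-\frac14\Omega\hat k^2$ five times and the eigenvalue $\frac12\Omega\hat k^2$ once. So for $C'|\nu|<\Omega/4$ and $k\ne0$, $E_\nu$ has at least five negative eigenvalues and one positive eigenvalue.

The four vertex displacements are null vectors of $Q_\nu(k)$, and they are independent. Indeed, if a displacement preserves all areas, it preserves all lengths, since $J$ is invertible. It is then a global infinitesimal isometry, which a nonzero wave with $k\ne0$ cannot be.

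The numbers of positive, negative and zero eigenvalues of $Q_\nu$ are the sums of those of $B$ and $E_\nu$. We have accounted for all 50, which gives (D) for $k\ne0$. At $k=0$ we have $E_\nu=0$, so the kernel is ten-dimensional and is the image of $U$.

\paragraph{Proof of \eqref{cont}.} A length fluctuation defines a piecewise constant metric perturbation $H$, whose tangential part is continuous across each tetrahedron. Its linearized Einstein tensor, as a distribution, is
\begin{equation}\label{einstein}
\mathcal G[H]=-\sum_t\delta\epsilon_t\,P_t\,\delta_t ,
\end{equation}
where $\delta_t$ is the area measure on $t$. This is known (see \cite{Christiansen} for three dimensions and \cite{GN} for higher ones), and we recall the derivation in $g$-orthonormal coordinates.

Across a tetrahedron $\tau$ with unit normal $n$, the jump of $H$ has the form $[H]=n\otimes\omega+\omega\otimes n$. So
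\[
\Gamma_{abc}\equiv\tfrac12(\partial_aH_{bc}-\partial_bH_{ac})=\tfrac12\sum_\tau(n\wedge\omega)_{ab}\,n_c\,\delta_\tau .
\]
For $t\subset\tau$, let $\rho$ be the unit vector normal to $t$ that points into $\tau$. Orient the normals around $t$ so that $\Sigma=\rho\wedge n$ is the same for all $\tau\supset t$. Stokes' theorem gives
\[
R_{abcd}=\partial_d\Gamma_{abc}-\partial_c\Gamma_{abd}=-\sum_tW_{ab}\,\Sigma_{cd}\,\delta_t,\qquad W=\tfrac12\sum_{\tau\supset t}n\wedge\omega .
\]
The symmetry $R_{abcd}=R_{cdab}$ forces $W\propto\Sigma$, and the coefficient is $W(\rho,n)=-\frac12\sum_\tau[H](\rho,n)$. In polar coordinates $(\rho,\varphi)$ around $t$, a dihedral angle varies by $\frac12\int(H_{nn}-H_{\rho\rho})\,d\varphi$. This is the difference of $\frac12H(\rho,n)$ between the two sides of the angle. Summing around $t$ gives $W=-\delta\epsilon_t\,\Sigma$, and \eqref{einstein} follows by contraction.

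We apply this to the plane wave. The Fourier coefficient of $H$ at momentum $k$ is $f+O(k)$, and $\delta A_t=\frac12\tr(P_tf)\int_te^{ik\cdot X}+O(k)$. The symbol of the linearized Einstein operator satisfies $\bar f\cdot\mathcal G(k)f=\frac12F_g(f;k)$. Taking the Fourier coefficient of \eqref{einstein}, and using $\delta\epsilon_t=O(k^2)$, we get
\[
\sum_t\overline{\delta A_t}\,\delta\epsilon_t=-\tfrac14\,\Omega\sqrt{\det g}\;F_g(f;k)+O(k^3).
\]
The triangulation and the metric are invariant under $X\mapsto-X$, so the left hand side is even in $k$ and the error is $O(k^4)$. Together with \eqref{schur2}, this proves \eqref{cont}.

\begin{thebibliography}{99}

\bibitem{Regge} T.~Regge, ``General relativity without coordinates,'' Nuovo Cim. {\bf 19} (1961) 558.

\bibitem{Rovelli} C.~Rovelli, ``Graviton propagator from background-independent quantum gravity,'' Phys. Rev. Lett. {\bf 97} (2006) 151301.

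\bibitem{Rocek} M.~Ro\v{c}ek and R.~M.~Williams, ``Quantum Regge calculus,'' Phys. Lett. B {\bf 104} (1981) 31.

\bibitem{Hamber} H.~W.~Hamber and R.~M.~Williams, ``Simplicial quantum gravity in three dimensions: analytical and numerical results,'' Phys. Rev. D {\bf 47} (1993) 510.

\bibitem{BRW} J.~W.~Barrett, M.~Ro\v{c}ek and R.~M.~Williams, ``A note on area variables in Regge calculus,'' arXiv:gr-qc/9710056.

\bibitem{DFS} B.~Dittrich, L.~Freidel and S.~Speziale, ``Linearized dynamics from the 4-simplex Regge action,'' arXiv:0707.4513.

\bibitem{ReggeWilliams} T.~Regge and R.~M.~Williams, ``Discrete structures in gravity,'' arXiv:gr-qc/0012035.

\bibitem{DS} B.~Dittrich and S.~Speziale, ``Area-angle variables for general relativity,'' New J. Phys. {\bf 10} (2008) 083006.

\bibitem{ADH} S.~K.~Asante, B.~Dittrich and H.~M.~Haggard, ``The degrees of freedom of area Regge calculus: dynamics, non-metricity, and broken diffeomorphisms,'' arXiv:1802.09551.

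\bibitem{Dittrich} B.~Dittrich, ``Modified graviton dynamics from spin foams: the area Regge action,'' arXiv:2105.10808.

\bibitem{DK} B.~Dittrich and A.~Kogios, ``From spin foams to area metric dynamics to gravitons,'' arXiv:2203.02409.

\bibitem{Fiedler} M.~Fiedler, \emph{Matrices and Graphs in Geometry}, Cambridge University Press (2011).

\bibitem{MR} B.~Mohar and I.~Rivin, ``Simplices and spectra of graphs, continued,'' arXiv:0901.3284.

\bibitem{AB} S.~K.~Asante and T.~Brysiewicz, ``Solving the area-length systems in discrete gravity using homotopy continuation,'' arXiv:2402.17080.

\bibitem{KS} W.~Kami\'nski and S.~Steinhaus, ``The Barrett-Crane model: asymptotic measure factor,'' arXiv:1310.2957.

\bibitem{LL} G.~F.~Lawler and V.~Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press (2010).

\bibitem{Christiansen} S.~H.~Christiansen, ``On the linearization of Regge calculus,'' arXiv:1106.4266.

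\bibitem{GN} E.~S.~Gawlik and M.~Neunteufel, ``Finite element approximation of the Einstein tensor,'' IMA J. Numer. Anal. (2025).

\end{thebibliography}

\end{document}
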